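\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\parallelnp}{\ensuremath{\mathrm{P}_{\|}^{\mathrm{NP}}}}
\newcommand{\YoungScore}{\mathrm{YoungScore}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof that the Winner Problem for Young Elections
is Complete for Parallel Access to NP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rothe, Spakowski, and Vogel proved that the winner and ranking problems for
Young elections with strict preference orders are $\parallelnp$-complete. We
obtain both results from one small election. Given two graphs, its voters are
their vertices and four more voters, and its candidates are their edges and
two more candidates. Independent sets are detected by the fact that two strict
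majorities must overlap. The reduction needs no auxiliary candidates, no
blocks of filler voters, and no cloning of candidates.
\end{abstract}

\section{Introduction}

Bartholdi, Tovey, and Trick~\cite{BTT89} discovered that it is NP-hard to
determine the winners under the voting schemes of Dodgson and of Kemeny. Both
problems later turned out to be complete for $\parallelnp$, the class of sets
decidable in polynomial time with one round of queries to an NP
oracle~\cite{HHR97,HSV05}. Rothe, Spakowski, and Vogel~\cite{RSV03} proved the
same for the winner and ranking problems of Young's scheme~\cite{You77}, which
rates a candidate by the largest group of voters in which he or she is the
Condorcet winner.

Their proof passes from comparing independence numbers to comparing set
packings, and from there to the ranking problem. The election has six types of
voters, including two blocks of identical filler voters, and it has two
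auxiliary candidates. A counting lemma determines the composition of every
large group of voters in which a designated candidate wins. For the winner
problem, a further construction replaces each undesignated candidate by as
many clones as there are voters.

Two later papers are close to ours. Fitzsimmons, Hemaspaandra, Hoover, and
Narv\'aez~\cite{FHHN19}, studying control in the variant of Young's scheme
based on weak Condorcet winners, work directly with graphs. They retain an
auxiliary candidate, the filler voters, and the cloning step. Fitzsimmons and
Hemaspaandra~\cite[Thms.~4--6]{FH19} give a much easier proof than that
of~\cite{RSV03} for \emph{dichotomous} votes. Their argument depends on ties in
two places: a voter who ties two candidates counts for neither, and an unwanted
candidate is eliminated by a twin tied with it in every vote. It therefore does
not yield the theorem for strict orders.

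In this paper, we give a short proof for strict orders. Our election can be
viewed as a particular way of breaking all ties in the ranking election
of~\cite{FH19}, whose encoding of packing constraints goes back
to~\cite{RSV03}. Breaking the ties changes the scores, and three observations
make the new scores easy to compute.
\begin{itemize}
\item Each half of the election can supply the gadgets for the other half. The
second designated candidate serves as the auxiliary candidate of the first, and
the vertices of the second graph serve as its filler voters.
\item Inclusion--exclusion for two majorities replaces the counting lemma; see
Inequality~(\ref{eq:overlap}).
\item The cyclic shifts that~\cite{RSV03} applies to clones can be applied to
the candidates already present, so one election handles both problems.
\end{itemize}
For two graphs with $n$ vertices each and $m$ edges in total, padded as
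described below, we use $2n+4$ voters and $m+2$ candidates. On the same graphs,
the winner reduction of~\cite{RSV03} uses $4n+2$ voters and $(4n+2)(m+2)+2$
candidates.

Section~\ref{sec:main} contains the proof, which assumes only Cook's Theorem.
Section~\ref{sec:weak} shows that omitting two voters gives the corresponding
result of Brandt et al.~\cite{BBHH15} for weak Condorcet winners.

\section{Complexity of Young Elections}
\label{sec:main}

\subsection{Notions from Social Choice Theory}

A \emph{preference profile} $\pair{C,V}$ consists of a finite set $C$ of
candidates and a finite set $V$ of voters, each with a strict linear order
on~$C$. Several voters may have the same order. For $W\subseteq V$, a candidate
$c$ is the \emph{Condorcet winner} of $\pair{C,W}$ if, for every other
candidate~$d$, more than $\|W\|/2$ voters of $W$ prefer $c$ to~$d$.

Let $\YoungScore(C,c,V)$ be the maximum of $\|W\|$ over all $W\subseteq V$ for
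which $c$ is the Condorcet winner of $\pair{C,W}$, and let it be $0$ if there
is no such~$W$. The \emph{Young winners} are the candidates whose score is
highest.

\subsection{The Decision Problems}

The two problems classified in~\cite{RSV03} are the following.

\begin{quote}
\texttt{Young Winner}\\[1ex]
\textbf{Instance:} A profile $\pair{C,V}$ and a candidate $c\in C$.\\
\textbf{Question:} Is $c$ among the Young winners of $\pair{C,V}$?
\end{quote}

\begin{quote}
\texttt{Young Ranking}\\[1ex]
\textbf{Instance:} A profile $\pair{C,V}$ and candidates $c,d\in C$.\\
\textbf{Question:} Is $\YoungScore(C,c,V)\geq\YoungScore(C,d,V)$?
\end{quote}

Like~\cite{RSV03,FH19}, we start from a standard graph problem. Graphs are
simple and undirected, an edge is a set of two vertices, and $\alpha(G)$ is the
largest number of pairwise nonadjacent vertices in~$G$.

\begin{quote}
\texttt{Independence Number Compare}\\[1ex]
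\textbf{Instance:} Graphs $G_1$ and $G_2$, each with at least one vertex.\\
\textbf{Question:} Is $\alpha(G_1)\geq\alpha(G_2)$?
\end{quote}

Hardness always refers to polynomial-time many-one reductions.

\begin{lemma}[\cite{Wag87,SV00}]
\label{lem:compare}
\textup{\texttt{Independence Number Compare}} is $\parallelnp$-hard.
\end{lemma}

This fact predates~\cite{RSV03} and does not involve elections. A proof is
included in the appendix.

\subsection{Hardness of Ranking Candidates and Determining Winners}

\begin{theorem}
\label{thm:ranking}
\textup{\texttt{Young Ranking}} is $\parallelnp$-complete.
\end{theorem}

\begin{proof}
For $k\geq1$, the question whether $\YoungScore(C,c,V)\geq k$ is in NP, with
the set $W$ as a witness. Asking it in parallel for all $c\in C$ and
$1\leq k\leq\|V\|$ reveals all scores. Thus both \texttt{Young Ranking} and
\texttt{Young Winner} are in $\parallelnp$.

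For hardness, we reduce from \texttt{Independence Number Compare}. Add at least
six universal vertices to each of the two given graphs, so that both have the
same number $n\geq7$ of vertices. (A vertex is \emph{universal} if it is
adjacent to all other vertices of its graph.) The independence numbers do not
change. Call the resulting vertex-disjoint graphs $G_i=(U_i,E_i)$, and put
$\alpha_i=\alpha(G_i)$. No vertex is isolated, and
\begin{equation}
\label{eq:padding}
1\leq\alpha_i<n,\qquad \|E_i\|\geq 6(n-1)/2\geq 2n+4 .
\end{equation}

\paragraph{The election.}
Take two new candidates $c_1,c_2$ and two disjoint pairs $T_1,T_2$ of new
voters. Put
\[
C=\{c_1,c_2\}\cup E_1\cup E_2,\qquad T=T_1\cup T_2,\qquad V=U_1\cup U_2\cup T .
\]
Let $E(v)$ be the set of edges containing the vertex~$v$. For
$\{i,j\}=\{1,2\}$, the preferences are
\begin{align}
v\in U_i:\quad & E_j > c_j > E(v) > c_i > E_i-E(v), \label{eq:vertex}\\
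v\in T_i:\quad & c_i > c_j > E_i > E_j. \label{eq:top}
\end{align}
Each set stands for a block of consecutive candidates, whose internal order is
arbitrary for now. This profile is computable in polynomial time. By
Lemma~\ref{lem:compare}, it suffices to show that
\begin{equation}
\label{eq:score}
\YoungScore(C,c_i,V)=2\alpha_i+5\qquad\text{for } i\in\{1,2\}.
\end{equation}
By symmetry, let $i=1$. From~(\ref{eq:vertex}) and~(\ref{eq:top}) we read off
who supports $c_1$ against each rival:
\begin{center}
\begin{tabular}{c|c}
rival & voters preferring $c_1$ to this rival\\ \hline
$c_2$ & $U_2\cup T_1$\\
$f\in E_2$ & $U_2\cup T$\\
$e\in E_1$ & $(U_1-e)\cup T$
\end{tabular}
\end{center}

\paragraph{The score is at least $2\alpha_1+5$.}
Select a maximum independent set of~$G_1$, any $\alpha_1+1$ vertices of~$G_2$,
and the four voters in~$T$. Each row of the table contains at least
$\alpha_1+3$ of these $2\alpha_1+5$ voters, so $c_1$ is their Condorcet winner.

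\paragraph{The score is at most $2\alpha_1+5$.}
Let $c_1$ be the Condorcet winner of $\pair{C,W}$, and put $I=W\cap U_1$. Let
$A$ be the set of voters in $W$ who prefer $c_1$ to~$c_2$. For $e\in E_1$, let
$B_e$ be the set of those who prefer $c_1$ to~$e$. Both are strict majorities
of~$W$. By the table, neither contains an endpoint of~$e$, and they meet only
within~$T_1$. Hence
\begin{equation}
\label{eq:overlap}
\|W\|<\|A\|+\|B_e\|=\|A\cup B_e\|+\|A\cap B_e\|\leq\|W\|-\|I\cap e\|+2 .
\end{equation}
So $\|I\cap e\|\leq1$ for every $e\in E_1$; that is, $I$ is independent.

Now choose an edge $e\in E_1$ that meets~$I$, or any $e\in E_1$ if $I$ is
empty. In either case $\|I-e\|\leq\alpha_1-1$, so the strict majority
$B_e\subseteq(I-e)\cup T$ has at most $\alpha_1+3$ members. Therefore
$\|W\|\leq2\alpha_1+5$, which proves~(\ref{eq:score}).
\end{proof}

\begin{theorem}
\label{thm:winner}
\textup{\texttt{Young Winner}} is $\parallelnp$-complete.
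\end{theorem}

\begin{proof}
Membership was shown above. For hardness, we use the same election and specify
the order within the blocks. For each~$i$, arrange $E_i$ on a circle, and give
the $2n+4$ voters pairwise distinct starting edges on it. This is possible
by~(\ref{eq:padding}). A voter orders each block contained in $E_i$ clockwise,
reading the circle from his or her starting edge.

Let $e\in E_i$, and let $e'$ be the edge immediately before it on the circle. A
voter who is not an endpoint of $e$ either has $e$ in the last block or has all
of $E_i$ in one block. Such a voter prefers $e'$ to $e$ unless he or she starts
at~$e$. So at most three voters prefer $e$ to~$e'$, and
$\YoungScore(C,e,V)\leq5$.

By~(\ref{eq:score}), both $c_1$ and $c_2$ score more than~$5$. Hence $c_1$ is a
Young winner if and only if $\alpha_1\geq\alpha_2$.
\end{proof}

\section{Young Elections Based on Weak Condorcet Winners}
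\label{sec:weak}

A \emph{weak} Condorcet winner needs the support of only at least half of the
voters against each rival. Much of the later literature defines Young scores by
this notion and calls the scheme of Section~\ref{sec:main} \emph{strongYoung}.
The complexity of the weak winner problem was determined by Brandt, Brill,
Hemaspaandra, and Hemaspaandra~\cite{BBHH15}. Our argument covers this case as
well.

\begin{theorem}
Theorems~\ref{thm:ranking} and~\ref{thm:winner} remain true when Young scores
are defined by weak Condorcet winners.
\end{theorem}

\begin{proof}
Membership follows as before. Add an isolated vertex to both graphs before
adding the universal vertices, so that $\alpha_1,\alpha_2\geq2$. Build the
election as above, but with only one voter in each~$T_i$. The table is
unchanged.

A maximum independent set of~$G_1$, any $\alpha_1$ vertices of~$G_2$, and $T$
together form $2\alpha_1+2$ voters, of whom each row contains at least
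$\alpha_1+1$. Conversely, if $c_1$ is a weak Condorcet winner of $\pair{C,W}$,
then~(\ref{eq:overlap}) becomes
\[
\|W\|\leq\|A\|+\|B_e\|\leq\|W\|-\|I\cap e\|+1 .
\]
Thus $I$ is again independent, and the same choice of $e$ gives
$\|W\|\leq2\|B_e\|\leq2\alpha_1+2$. By symmetry, each $c_i$ has score
$2\alpha_i+2\geq6$. Every edge has at most three supporters against its
predecessor, and hence score at most~$6$. So both problems have the answer
``yes'' exactly if $\alpha_1\geq\alpha_2$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:compare}}

The argument is standard and is given only to make the paper self-contained. It
combines counting the positive oracle answers (cf.~\cite{Hem89,Wag87,SV00})
with Karp's reduction~\cite{Kar72}.

Let $L$ be decided by a polynomially clocked machine $M$ that, on input~$x$,
asks $q$ parallel queries to SAT. For $0\leq k\leq q$, consider two NP
predicates of $(x,k)$:
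\begin{itemize}
\item[$P_1(k)$:] there is a set $S$ of at least $k$ queries, all satisfiable,
such that $M$ accepts $x$ when exactly the queries in $S$ are answered ``yes'';
\item[$P_2(k)$:] at least $k$ queries are satisfiable.
\end{itemize}
Let $t_i$ be the number of $k$ for which $P_i(k)$ holds, and let $s$ be the
number of satisfiable queries. Then $t_2=s+1$. If $x\in L$, then $t_1=s+1$ as
well. If $x\notin L$, then $P_1(k)$ fails for all $k\geq s$, so $t_1\leq s$.
Thus $x\in L$ if and only if $t_1\geq t_2$.

By Cook's Theorem~\cite{Coo71}, we can compute for each $P_i(k)$ a 3-CNF
formula that is satisfiable exactly if $P_i(k)$ holds. Repeat clauses so that
all these formulas have the same number $r\geq2$ of clauses. For each formula,
form the graph whose vertices are the occurrences of literals, two being
adjacent if they lie in the same clause or are complementary. Its independence
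number is at most~$r$, with equality exactly if the formula is satisfiable. Add
$r-1$ pairwise nonadjacent vertices, each joined to all old vertices. The
independence number is now $r$ if $P_i(k)$ holds, and $r-1$ otherwise.

Let $G_i$ be the disjoint union of these graphs over $0\leq k\leq q$. Then
$\alpha(G_i)=(q+1)(r-1)+t_i$, so $x\in L$ if and only if
$\alpha(G_1)\geq\alpha(G_2)$.\qed

\end{document}
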